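\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vrk}{vrk}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{Visible Rank and Locality via Independent Coin Tosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alrabiah and Guruswami showed that a pattern of parity checks suitable for a $q$-query locally correctable code of length $n$ can have visible rank $n-\Omega(n^{(q-2)/(q-1)}/\log n)$. This answered a question of Dvir, Gopi, Gu, and Wigderson on symmetric spanoids. We give a simpler, self-contained proof of the same bound, for every $q\ge3$ and every constant density $\delta<1/q$ of repair groups.

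\smallskip
We select each possible check by an independent coin toss. If the visible rank were too large, a short hint would let us find many heads while looking at few coins. One binomial tail bound rules this out. The proof needs no triangular form, no bound on zero rectangles, and no conditional probabilities for random matchings.

\smallskip
We also shorten their proof of exponential gaps between the visible ranks of tensor powers, by reducing it to a bound on the density of zeros in the original pattern.
\end{abstract}

\section{Introduction}

A code has \emph{locality} when each of its symbols can be computed from a few others. In a linear $q$-query locally correctable code (LCC) of length $n$, every coordinate $i$ has $\Omega(n)$ disjoint \emph{repair groups}. These are sets of at most $q$ other coordinates that, together with $i$, support a parity check. The argument of Katz and Trevisan~\cite{KT00}, in its refined form~\cite{IS18}, bounds the dimension of such a code by $\widetilde O(n^{(q-2)/(q-1)})$.

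Dvir, Gopi, Gu, and Wigderson~\cite{DGGW20} introduced \emph{spanoids} to model arguments that find a few coordinates from which the rest can be inferred. They proved that the exponent $(q-2)/(q-1)$ is tight for spanoids. They asked whether it remains tight for \emph{symmetric} spanoids, in which a check may be solved for any one of its coordinates. The main theorem of Alrabiah and Guruswami~\cite{AG21} says that it does. The purpose of this note is to give a simpler proof of that theorem.

\subsection{Visible rank and locality}

A \emph{stencil} is a matrix with entries in $\{0,\star\}$, whose rows we read as the supports of parity checks. Its \emph{visible rank} $\vrk(H)$ is the largest order of a square submatrix in which the $\star$'s match the rows to the columns in exactly one way. Such a submatrix is nonsingular however the $\star$'s are replaced by nonzero field elements. So $n-\vrk(H)$ bounds the dimension of any code with these checks. Here is the main theorem of~\cite{AG21} (Theorem~1 there), with the logarithmic factor given by their proof.

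\begin{theorem}\label{thm:main}
Fix $q\ge3$ and $0<\delta<1/q$. For all large $n$, there is an $n$-column $q$-LCC stencil $H$ with $\lceil\delta n\rceil$ repair groups per column such that
\[
\vrk(H)\le n-\Omega\!\left(n^{(q-2)/(q-1)}/\log n\right).
\]
Moreover, the rows of $H$ define a symmetric spanoid of rank $\Omega(n^{(q-2)/(q-1)}/\log n)$.
\end{theorem}

The idea is as follows. Make each $(q+1)$-set a check independently, with probability $p\approx n^{1-q}$. This is enough to supply the repair groups. While about $m$ coordinates are known, only about $nm^q$ possible checks could reveal another one. To learn $m$ new coordinates we need $m$ of these to be present. That is exponentially unlikely once $nm^qp$ is a small fraction of $m$, which is to say once $m$ is a small multiple of $n^{(q-2)/(q-1)}$.

The proof in~\cite{AG21} first puts a submatrix in triangular form and extracts a large rectangle of zeros. It then computes, by the chain rule, the probability of such a rectangle when each column receives a random matching. Finally it takes a union bound over the rows and columns of the rectangle, in which two binomial coefficients must nearly cancel against that probability. We replace these steps by a count of the coins that a search inspects. The one cost is that the repair groups are no longer built into the model, and a greedy choice provides them.

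\subsection{Visible rank and tensor powers}

We also give a shorter proof of Theorem~5 of~\cite{AG21}. This part is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:gaps}
Fix $t\ge2$. For all large $n$, there is a $tn\times n$ stencil $H$ with $\vrk(H^{\otimes t})\ge n$ and $\vrk(H^{\otimes k})=O_t((\log n)^k)$ for $1\le k<t$.
\end{theorem}

The original proof follows Alon and Lubetzky~\cite{AL06}. It introduces an auxiliary ``distinct rank'' and extracts independent events inside each tensor power. We use the same random stencil, but apply probability only to $H$ itself and treat its powers by pigeonhole. Theorems~2--4 of~\cite{AG21} are recovered along the way.

\subsection{Connections and related work}

\smallskip\noindent\textbf{Spanoids and matchings.}
Both~\cite{DGGW20} and~\cite{AG21} use random matchings. We keep their overall strategy of showing that, in a random instance, no $k$ coordinates generate $k\log n$ others. Lemma~\ref{lem:span} below is one direction of the rank-nullity theorem of~\cite{AG21}. We prove it directly by the standard alternating-cycle argument for unique perfect matchings (see~\cite{GHL01}).

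\smallskip\noindent\textbf{Exploring random graphs.}
Feeding a search procedure with independent coin tosses is a well-known technique. We use it in the style of Krivelevich and Sudakov's proof of the phase transition in random graphs~\cite{KS13}. Our contribution is to apply it to Theorem~\ref{thm:main}, after changing the model so that the checks are independent.

\smallskip\noindent\textbf{Bootstrap percolation.}
Inference in a symmetric spanoid is a form of bootstrap percolation. Coja-Oghlan, Onsj\"o, and Watanabe~\cite{COW12} study this rule in binomial random $3$-uniform hypergraphs. For the threshold rule in random graphs, Janson, \L uczak, Turova, and Vallier~\cite{JLTV12} analyze a fixed initial set by sequential exposure. Feige, Krivelevich, and Reichman~\cite{FKR17} treat all initial sets at once. Their lower bound counts dense subgraphs and is close in form to the argument of~\cite{AG21}.

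\subsection{Organization}

Section~\ref{sec:stencils} contains the definitions and one short lemma, and Section~\ref{sec:lcc} proves Theorem~\ref{thm:main}. Section~\ref{sec:tensor} treats tensor powers, and Section~\ref{sec:further} lists two questions.

\section{Stencils and spanning sets}\label{sec:stencils}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. The \emph{support} of a row is the set of columns in which it has a $\star$.

\begin{defn}[Visible rank]
A \emph{star diagonal} of a square stencil is a bijection $\rho$ from its columns to its rows with a $\star$ at every position $(\rho(c),c)$. A set of columns of $H$ is \emph{visibly independent} if it is the column set of a square submatrix with exactly one star diagonal. The largest size of such a set is $\vrk(H)$.
\end{defn}

\begin{defn}[Spanning sets]
Let $\cF$ be a family of subsets of $[n]$. A set $K\subseteq[n]$ \emph{spans} for $\cF$ if for every $C$ with $K\subseteq C\subsetneq[n]$, some $E\in\cF$ has $|E\setminus C|=1$. The \emph{rank} of the symmetric spanoid defined by $\cF$ is the least size of a spanning set.
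\end{defn}

Equivalently, as in~\cite{DGGW20}, one can get from $K$ to $[n]$ by repeatedly adding the only missing element of a member of $\cF$. (Given such a derivation and a set $C$, take $E$ to be the first member it uses that is not contained in $C$.) Enlarging $K$ or $\cF$ preserves spanning.

\begin{lemma}\label{lem:span}
If $D$ is visibly independent in an $n$-column stencil $H$, then for every nonempty $D'\subseteq D$ some row has exactly one $\star$ in $D'$. In other words, $[n]\setminus D$ spans for the row supports of $H$.
\end{lemma}

\begin{proof}
Let $\rho$ be the unique star diagonal of a submatrix with column set $D$. If the claim fails, then for every $c\in D'$ the row $\rho(c)$ has a $\star$ in another column $f(c)\in D'$. The map $f:D'\to D'$ has a cycle. Reassigning the row $\rho(c)$ to the column $f(c)$, for each $c$ on this cycle, gives a second star diagonal.
\end{proof}

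\section{Constructing $q$-LCC Stencils from Independent Coins}\label{sec:lcc}

\begin{defn}[$q$-LCC stencils]
An $n$-column stencil has \emph{$t$ repair groups per column} if its rows are indexed by $[n]\times[t]$ and row $(i,j)$ has support $\{i\}\cup Q_{i,j}$, where $Q_{i,1},\dots,Q_{i,t}$ are disjoint subsets of $[n]\setminus\{i\}$. It is a \emph{$q$-LCC stencil} with density $\delta$ if $t\ge\delta n$ and every $|Q_{i,j}|\le q$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\lceil\delta n\rceil$ and $u=n-qt=\Theta(n)$. Let $\cF$ contain each $(q+1)$-subset of $[n]$ independently with probability
\[
p=n\Big/\binom uq=\Theta(n^{1-q}).
\]
We show that each of the following two properties holds with probability $1-o(1)$.

\medskip\noindent\emph{The family $\cF$ contains a $q$-LCC stencil.}
Given a column $i$ and a set $U$ of $u$ other columns, the probability that no $Q\subseteq U$ has $\{i\}\cup Q\in\cF$ is $(1-p)^{\binom uq}\le e^{-n}$. There are at most $n2^n$ pairs $(i,U)$, so with probability $1-o(1)$ every pair has such a $Q$. We can then pick $t$ disjoint repair groups for each $i$ greedily, since at least $u$ other columns are unused before each pick. This gives a $q$-LCC stencil $H$ whose row supports lie in $\cF$.

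\medskip\noindent\emph{No small set spans for $\cF$.}
Put
\[
m=\lfloor\varepsilon n^{(q-2)/(q-1)}\rfloor,\qquad k=\lfloor m/\log n\rfloor,\qquad N=n(2m)^q.
\]
Since $Np/m=O(m^{q-1}/n^{q-2})$, we can fix the constant $\varepsilon>0$ so that $Np\le m/6$.

Fix a set $K$ of size $k$. Start from $C=K$ and repeat the following step.
\begin{quote}
Take the lexicographically first $(q+1)$-set $E$ that has $|E\setminus C|=1$ and has not yet been queried. Query whether $E\in\cF$. If so, add its missing element to $C$.
\end{quote}
Stop after $m$ positive answers, or when there is no set to query. Throughout, $|C|\le k+m\le2m<n$.

If $K$ spans, the search receives $m$ positive answers. Indeed, at any time some $E\in\cF$ has $|E\setminus C|=1$. This $E$ is still available, because every member of $\cF$ already queried lies inside $C$.

On the other hand, each queried set consists of $q$ elements of the final $C$ and one more column, so there are at most $N$ queries. No set is queried twice, so the answers are independent coin tosses of bias $p$. Pad them with fresh tosses to length $N$. Then
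\[
\Pr[K\text{ spans}]\le\Pr[\mathrm{Bin}(N,p)\ge m]\le\binom Nm p^m\le\left(\frac{eNp}{m}\right)^m\le\left(\frac e6\right)^m.
\]
There are at most $n^k\le2^m$ choices of $K$. So the probability that any of them spans is at most $(e/3)^m=o(1)$.

\medskip
Fix $\cF$ with both properties. A set that spans for the row supports of $H$ also spans for $\cF$, so it has more than $k$ elements. Thus the symmetric spanoid of $H$ has rank greater than $k$, and Lemma~\ref{lem:span} gives $\vrk(H)<n-k$.
\end{proof}

\section{Tensor Powers and the Density of Zeros}\label{sec:tensor}

\begin{defn}[Tensor power]
The rows and columns of $H^{\otimes k}$ are the $k$-tuples $r=(r^1,\dots,r^k)$ of rows and $c=(c^1,\dots,c^k)$ of columns of $H$. The entry at $(r,c)$ is $\star$ exactly when $H[r^a,c^a]=\star$ for all $a\in[k]$. We take $H^{\otimes0}$ to be a single $\star$.
\end{defn}

\subsection{Triangular sequences}

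Call a sequence of positions $(r_1,c_1),\dots,(r_\ell,c_\ell)$ in a stencil \emph{triangular} if each of them holds a $\star$ and the entry at $(r_x,c_y)$ is $0$ whenever $x<y$. Its rows are distinct, as are its columns, and they form a submatrix with exactly one star diagonal. Conversely, Lemma~\ref{lem:span} lets us remove the columns of a visibly independent set one at a time, producing a triangular sequence. So the visible rank is the greatest length of a triangular sequence.

The next observation is from~\cite{AG21}, and its analogue for graphs is in~\cite{AL06}.

\begin{lemma}\label{lem:repeat}
Consider a triangular sequence in $H^{\otimes k}$ and a coordinate $a\in[k]$. No row of $H$ occurs more than $\vrk(H^{\otimes(k-1)})$ times among the $r_x^a$, and no column occurs more than that many times among the $c_x^a$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which $r_x^a$ is constant, or on which $c_x^a$ is constant. There every entry $H[r_x^a,c_y^a]$ equals $H[r_y^a,c_y^a]$ or $H[r_x^a,c_x^a]$, and so is a $\star$. Deleting coordinate $a$ therefore leaves a triangular sequence in $H^{\otimes(k-1)}$.
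\end{proof}

In particular, $\vrk(H^{\otimes k})\le n^{k-1}\vrk(H)$ when $H$ has $n$ columns. By the AM--GM inequality, $\vrk(H)\le n-d$ then implies $\vrk(H^{\otimes k})^{1/k}\le n-d/k$. As in~\cite{AG21}, applying this to the stencil of Theorem~\ref{thm:main} gives their Theorem~4.

The following lemma replaces the analysis of distinct rank. Its last step is a discrete form of the standard decomposition of a weak random source into flat sources~\cite{CG88}.

\begin{lemma}\label{lem:density}
Suppose that $H$ has at least one $\star$, and that every $M\times M$ submatrix of $H$ has fewer than $M^2/k$ zeros. Then $\vrk(H^{\otimes k})<2M\vrk(H^{\otimes(k-1)})$.
\end{lemma}

\begin{proof}
Let $v=\vrk(H^{\otimes(k-1)})\ge1$, and suppose $H^{\otimes k}$ has a triangular sequence of length $2Mv$. The entry at $(r_x,c_y)$ is $0$ for every pair with $x\le Mv<y$. So for some coordinate $a$, we have $H[r_x^a,c_y^a]=0$ for at least a $1/k$ fraction of these pairs.

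List the rows $r_x^a$ with $x\le Mv$ so that equal rows are adjacent, and deal them cyclically into $v$ piles. By Lemma~\ref{lem:repeat}, each pile consists of $M$ distinct rows. Do the same with the columns $c_y^a$ with $y>Mv$. By averaging, some row pile and some column pile form an $M\times M$ submatrix of $H$ with at least $M^2/k$ zeros, a contradiction.
\end{proof}

\subsection{Exponential gaps}

We use Hoeffding's inequality~\cite{Hoe63}: a sum of at most $L$ independent $\{0,1\}$-valued variables exceeds its mean by at least $\lambda>0$ with probability at most $e^{-2\lambda^2/L}$.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
For each ordered pair of distinct $i,j\in[n]$, choose $z(i,j)\in[t]$ uniformly and independently. Let $H$ have rows $[n]\times[t]$ and columns $[n]$, with zeros at the positions $((i,z(i,j)),j)$ and $\star$'s elsewhere. In $H^{\otimes t}$, the row $((i,1),\dots,(i,t))$ has a $\star$ in the column $(j,\dots,j)$ exactly when $i=j$. Hence $\vrk(H^{\otimes t})\ge n$.

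Let $M=\lceil2t^4\ln n\rceil$ and fix an $M\times M$ submatrix. Grouping its entries by $(i,j)$ writes its number of zeros as a sum of at most $M^2$ independent indicators, with mean at most $M^2/t$. To reach $M^2/(t-1)$, this sum must exceed its mean by at least $M^2/t^2$, which has probability at most $e^{-2M^2/t^4}\le n^{-4M}$. For $n\ge t$ there are at most $(tn)^Mn^M\le n^{3M}$ submatrices. So for some choice of $z$, all of them have fewer than $M^2/(t-1)$ zeros. Lemma~\ref{lem:density} and induction now give $\vrk(H^{\otimes k})<(2M)^k$ for $1\le k<t$.
\end{proof}

For $t=2$, this stencil has two repair groups per column and visible rank $O(\log n)$, which is Theorem~2 of~\cite{AG21}. The diagonal submatrix in the first paragraph of the proof, which is theirs, occurs in $H\otimes H$ for every $H$ with two repair groups per column. If $W$ replaces the $\star$'s of such an $H$ by nonzero field elements, then $\operatorname{rank}(W)^2=\operatorname{rank}(W\otimes W)\ge\vrk(H\otimes H)\ge n$. This is their Theorem~3.

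\section{Further Directions and Discussion}\label{sec:further}

The proof of Theorem~\ref{thm:main} leaves two questions unanswered.
\begin{enumerate}
\item The factor $\log n$ enters only through the union bound over the starting set $K$. Can another construction avoid it?
\item The proof uses randomness to keep every small set from growing. Is there a comparably simple explicit $q$-LCC stencil with $n-\vrk(H)\ge n^{(q-2)/(q-1)-o(1)}$?
\end{enumerate}

\end{document}
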